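# The Capacity of Private Information Retrieval with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user holds $M$ of the $K$ files stored on each of $N$ servers and wants another file without revealing which one. The side information need not be kept private. The multi-server capacity of this problem has been open since Kadhe et al. posed it in 2017, and a published converse was refuted in 2024. We determine the capacity for all $N\ge2$, $K$ and $M$, by proving that the scheme of Wang, Heidarzadeh and Sprintson is optimal among all schemes. For colluding servers we determine the capacity whenever $M+1$ divides $K$. For noisy side information we prove a dichotomy. If the $M$ files are observed through a channel with positive Gács–Körner common information, the effective number of files falls from $K$ to $K/(M+1)+O(1)$. Otherwise it remains $K-o(K)$, however weak the noise.

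## 1. Introduction

In private information retrieval (PIR) [1], a user downloads one of $K$ files from $N$ replicated servers without revealing its index. The *cost* is the number of downloaded symbols per file symbol, and the *capacity* is the reciprocal of the optimal cost. If any $T$ servers may collude, the optimal cost is $1+\rho+\dots+\rho^{K-1}$ with $\rho=T/N$ (Sun and Jafar [2, 3]).

Kadhe, Garcia, Heidarzadeh, El Rouayheb and Sprintson [4] asked what happens when the user already holds $M$ other files. If the indices of those files must also be hidden, $K$ is replaced by $K-M$ (Chen, Wang and Jafar [5]). We study the version in which only the demand must be hidden. With $g=\lceil K/(M+1)\rceil$, the following was known.

- For one server, the optimal cost is $g$ [4].
- For $N\ge2$ non-colluding servers, the method of [4] achieves cost $1+N^{-1}+\dots+N^{-(g-1)}$. Li and Gastpar [6] published a converse claiming that this is optimal.
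- Wang, Heidarzadeh and Sprintson [7], building on [8], refuted that converse with a scheme that is cheaper whenever $M+1\nmid K$. They note that no nontrivial converse is known for $1\le M\le K-2$, even when $M+1\mid K$ [7, Remark 3]. The problem is still listed as open in 2026 [9].
- ZivariFard and Chou [10] studied private noisy side information and posed the non-private version as an open problem.

Our main result is a converse that matches [7] for all parameters. We also obtain converses for colluding servers and for noisy side information.

## 2. Model and results

Write $[K]=\{1,\dots,K\}$, $V+w=V\cup\{w\}$ and $V-w=V\setminus\{w\}$. Throughout, $N\ge2$, $0\le M<K$, $m=M+1$ and $g=\lceil K/m\rceil$.

The files $X=(X_1,\dots,X_K)$ are independent and uniform on $\mathcal X^L$. Logarithms have base $\beta=|\mathcal X|\ge2$. The demand $W$ is uniform on $[K]$, and $S$ is a uniform $M$-subset of $[K]-W$. The pair $(W,S)$ is independent of $X$, and the user holds $X_S$.

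From $(W,S)$ and private coins, the user generates discrete queries $Q=(Q_1,\dots,Q_N)$. Server $n$ returns $A_n=a_n(Q_n,X)$. The user estimates $X_W$ from $A=(A_1,\dots,A_N)$ and everything it holds, with error probability $P_e$. Privacy means that any $T$ queries are jointly independent of $W$.

As in [7], the cost is $L^{-1}\sum_nH(A_n\mid Q_n)$. This is a lower bound on the expected download per file symbol, and our achievability statements hold for the expected download itself. The *optimal cost* is the infimum of limiting costs over sequences of schemes with $L\to\infty$ and $P_e\to0$.

Using generalized binomial coefficients, put
$$
Z=N\sum_{k=0}^{g-1}\binom{K/m-1}{k}(N-1)^k,
\qquad
D^*=\frac{N}{N-1}\Bigl(1-\frac1Z\Bigr).
$$

**Theorem 1.** *For $T=1$, the optimal cost is $D^*$, so the capacity is $1/D^*$. Moreover:*

*(a) Every zero-error scheme has cost at least $D^*$. Every scheme has cost at least $D^*-c(P_e+1/L)$, where $c$ depends only on $N,K,M$.*

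*(b) The second bound in (a) also holds if the queries may depend on the contents $X_S$, with privacy defined as in [4]: $(Q_n,X)$ is independent of $W$ for each $n$.*

*(c) Suppose the user also observes every file through a fixed discrete memoryless channel, and let $\lambda$ be the conditional entropy of a uniform input symbol given the output. Then, with content-independent queries, the optimal cost is $\lambda D^*$.*

The achievability of $D^*$ is due to [7]. The converse is new, and it assumes no linearity, symmetry or constant answer length. If $m\mid K$, then $Z=N^{K/m}$, so the original scheme of [4] is optimal. Part (c) solves the problem posed in [10] for non-colluding servers and two test channels, one of them noiseless.

For $1\le T<N$, put $\rho=T/N$ and write the optimal cost as
$$
\frac{1-\Delta}{1-\rho}.
$$
Without side information, $\Delta=\rho^K$. We therefore call $\log_\rho\Delta$ the *effective number of files*.

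**Theorem 2.** *For $1\le T<N$, we have $\rho^{\lceil K/m\rceil}\le\Delta\le\rho^{K/m}$. In particular, if $m\mid K$, the capacity is $(1+\rho+\dots+\rho^{K/m-1})^{-1}$.*

In the noisy model, $S$ is a uniform ordered $M$-tuple of distinct elements of $[K]-W$. The user sees its $j$th file only through a discrete memoryless channel $C_j$, and sees nothing of the files outside $S$. Queries are content-independent.

Join two input symbols of a channel if they can produce the same output, and call the channel *connected* if this graph is connected. Equivalently, its input and output have zero Gács–Körner common information [11].

**Theorem 3.** *Fix $1\le T<N$ and channels $C_1,\dots,C_M$. Suppose that some nonconstant function $f$ of the input is determined by the output of each of $C_1,\dots,C_{M_0}$, and that the remaining channels are connected. Then, as $K\to\infty$,*
$$
\log_\rho\Delta=\frac{K}{M_0+1}+O\bigl(K^{(M-M_0)/(M+1)}\bigr).
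$$

After reordering, the hypothesis holds for every family of binary-input channels. It also holds for every family totally ordered by degradation: take $f$ to be the component map of the noisiest disconnected channel, or $M_0=0$ if there is none. For binary symmetric channels with any crossover probability in $(0,1/2]$, the effective number of files is $K-o(K)$.

**Method.** The Sun–Jafar converse reveals files one at a time and uses privacy to change the demand after each step. Here each step must also reveal a set $S$ that is correlated with the queries, which biases all later steps. We instead run a stationary Markov chain on queries and reveal files in an independent random order. The random order is borrowed from the probabilistic proof of the Caro–Wei bound [12]. It plays the role of the acyclic subgraph in the single-server converse of [4].

## 3. A growth lemma for random set functions

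Put $b=N-1$, $t_j=\min(jm,K)$ and
$$
z_k=b^k\prod_{j=1}^k\frac{K-t_{j-1}}{t_j}.
$$
Thus $z_0=1$ and $z_{g+1}=0$. Summing $t_{k+1}z_{k+1}=b(K-t_k)z_k$ over $k$ gives $\sum_kt_kz_k=b\sum_k(K-t_k)z_k$. For $k<g$ we also have $(1-t_k/K)z_k=\binom{K/m-1}{k}b^k$. Hence
$$
\sum_{k=0}^gz_k=N\sum_{k=0}^{g-1}\Bigl(1-\frac{t_k}K\Bigr)z_k=Z.\tag{1}
$$

**Lemma 4.** *Let $(W,S,G_1,\dots,G_N,\eta)$ be a discrete random tuple. Here $W$ is uniform on $[K]$, $S$ is an $M$-subset of $[K]-W$, $\eta\ge0$, and each $G_n$ is a nondecreasing real function on the subsets of $[K]$. Assume that all values are integrable and that:*

1. *each $G_n$ is independent of $W$;*
2. *for every $n$ and every $V$ with $S\subseteq V\subseteq[K]-W$,*
$$G_n(V+W)\ge\sum_{j=1}^NG_j(V)-\eta.$$

*Then, for a constant $c_0=c_0(N,K,M)$,*
$$
\sum_n\mathbb E\,G_n([K])\ \ge\ Z\sum_n\mathbb E\,G_n(\emptyset)-c_0\,\mathbb E\eta .
$$

The functions may be negative, so lower bounds on the probabilities of our events would not suffice. The padding in Step 2 makes those probabilities exact.

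*Proof.* **Step 1: a stationary chain.** Independently choose a uniform ordered pair $(n,n')$ of distinct indices, and set $G=G_n$ and $G'=G_{n'}$. Then $G$ and $G'$ have the same law, and each is independent of $W$. By hypothesis 2, whenever $S\subseteq V\subseteq[K]-W$,
$$
G(V+W)-G(V)\ \ge\ \mathbb E\bigl[\,b\,G'(V)-\eta\mid G,W,S\,\bigr].\tag{2}
$$

Let $F_0$ have the law of $G$. At step $k\ge1$, given everything so far, draw $(W_k,S_k,F_k)$ from the conditional law of $(W,S,G')$ given $G=F_{k-1}$. By induction, $(F_{k-1},W_k,S_k,F_k)$ has the law of $(G,W,S,G')$. The chain has two independence properties.

- **(P)** $W_k$ is uniform and independent of $F_0$ and the first $k-1$ steps, jointly. This holds because $W$ is independent of $G$.
- **(F)** $W_k$ is independent of $(F_k,W_{k+1},S_{k+1},F_{k+1},\dots)$. This holds because $W$ is independent of $G'$, and later steps are generated from $F_k$ alone.

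**Step 2: padded sets.** For $1\le i\le k+1$ we define sets $U_{i,k}\subseteq[K]$ of size exactly $t_{k-i+1}$. Put $U_{k+1,k}=\emptyset$ and $U_{k,k}=S_k+W_k$. For $i<k$, obtain $U_{i,k}$ from
$$U_{i,k-1}\cup U_{i+1,k}$$
by adding the smallest missing indices until the required size is reached.

To see that this is possible, let $\ell=k-i$. Both sets in the union have size $t_\ell$, and both contain $U_{i+1,k-1}$, which has size $t_{\ell-1}$. So the union has size at most $\min(K,2t_\ell-t_{\ell-1})\le t_{\ell+1}$.

The set $U_{i,k}$ depends only on $(W_j,S_j)_{i\le j\le k}$. It can only grow when the interval $[i,k]$ grows.

**Step 3: events.** Let $\prec$ be a uniform random linear order of $[K]$, independent of the chain. Put $V_0=[K]$ and $V_k=\{v:v\prec W_k\}$ for $k\ge1$. Let $E_k$ be the event that, for every $1\le i\le k$,
$$
W_i\notin U_{i+1,k}\quad\text{and}\quad W_i\text{ is the }\prec\text{-largest element of }U_{i,k}.
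$$
The event $E_0$ is certain. We claim that
$$
E_{k+1}\subseteq E_k\cap\{W_{k+1}\in V_k\}\cap\{S_{k+1}\subseteq V_{k+1}\}.\tag{3}
$$
The first inclusion follows from $W_i\in U_{i,k}\subseteq U_{i,k+1}$ and $U_{i+1,k}\subseteq U_{i+1,k+1}$. The second is trivial for $k=0$. For $k\ge1$, the condition at $i=k$ in $E_{k+1}$ gives $W_{k+1}\prec W_k$. The third inclusion is the condition at $i=k+1$.

We next claim that
$$
\Pr(E_k\mid F_k)=\prod_{j=1}^k\frac{K-t_{j-1}}{K\,t_j}=\frac{z_k}{(Kb)^k}.\tag{4}
$$
First consider the conditions $W_i\notin U_{i+1,k}$. The variables listed in (F) for step $i$ determine $U_{i+1,k}$, $F_k$, and all such conditions with larger index. Given those variables, the $i$th condition has probability $1-t_{k-i}/K$. Applying this for $i=1,2,\dots,k$ in turn shows that, given $F_k$, all these conditions hold with probability $\prod_{j\le k}(1-t_{j-1}/K)$.

Now fix a trajectory of the chain on which they hold. Then $U_{1,k}\supseteq\dots\supseteq U_{k,k}$ and $W_i\in U_{i,k}\setminus U_{i+1,k}$. The event that $W_1$ is largest in $U_{1,k}$ has probability $1/t_k$. It is independent of the relative order of $U_{1,k}-W_1$, which contains $U_{2,k}$. Continuing in this way, all the order conditions hold with probability $\prod_{j\le k}1/t_j$. This proves (4).

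**Step 4: recursion.** Put $B_k=\mathbb E[\mathbf 1_{E_k}F_k(V_k)]$ and
$$
J_k=F_k(V_{k+1}+W_{k+1})-F_k(V_{k+1})\ge0 .
$$
Since $V_k$ is an initial segment of $\prec$, telescoping gives
$$
F_k(V_k)=F_k(\emptyset)+\sum_{v\in V_k}\bigl[F_k(\{u:u\preceq v\})-F_k(\{u:u\prec v\})\bigr].
$$
Multiply by $\mathbf 1_{E_k}$ and take expectations. By (4), $E_k$ is independent of $F_k$. By (P), the sum over $v$ is $K$ times an average over $v=W_{k+1}$. Therefore
$$
\begin{aligned}
B_k&=\Pr(E_k)\,\mathbb EG(\emptyset)+K\,\mathbb E\bigl[\mathbf 1_{E_k}\mathbf 1_{\{W_{k+1}\in V_k\}}J_k\bigr]\\
&\ge\Pr(E_k)\,\mathbb EG(\emptyset)+K\,\mathbb E\bigl[\mathbf 1_{E_{k+1}}J_k\bigr],
\end{aligned}
$$
where the inequality uses (3) and $J_k\ge0$.

Condition on $\prec$, on the chain through step $k$, and on $(W_{k+1},S_{k+1})$. This determines $E_{k+1}$ and $V_{k+1}$. The conditional law of $F_{k+1}$ is that of $G'$ given $(G,W,S)=(F_k,W_{k+1},S_{k+1})$. On $E_{k+1}$, (3) allows us to apply (2) with $V=V_{k+1}$. Hence
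$$
B_k\ge\Pr(E_k)\,\mathbb EG(\emptyset)+Kb\,B_{k+1}-K\,\mathbb E\eta .
$$
Multiply by $(Kb)^k$ and sum over $0\le k\le g$. We have $B_0=\mathbb EG([K])$, and $B_{g+1}=0$ because $\Pr(E_{g+1})=0$. By (4) and (1),
$$
\mathbb EG([K])\ge Z\,\mathbb EG(\emptyset)-K\sum_{k=0}^g(Kb)^k\,\mathbb E\eta .
$$
Multiplying by $N$ proves the lemma. ∎

## 4. Proof of Theorem 1

### 4.1 The converse in (a) and (c)

Let $Y=(Y_1,\dots,Y_K)$ be the channel outputs in (c). For (a), let $Y$ be constant and $\lambda=1$.

Fix a value of $(W,S,Q)$. This does not change the law of $(X,Y)$. With entropies taken over $(X,Y)$ only, define
$$
h_n(V)=H(A_n\mid X_V,Y).
$$
This function is nonincreasing and vanishes at $[K]$. It is determined by $Q_n$, so as a random function it is independent of $W$.

Put $\phi=H(X_W\mid A,X_S,Y)$. Fano's inequality gives $\mathbb E\phi\le1+LP_e$, and $\phi=0$ for a zero-error scheme. For $S\subseteq V\subseteq[K]-W$, the basic step of [2] gives
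$$
\sum_jh_j(V)\ge H(A\mid X_V,Y)=I(A;X_W\mid X_V,Y)+H(A\mid X_{V+W},Y).
$$
Since $H(X_W\mid X_V,Y)=\lambda L$, it follows that for every $n$,
$$
\sum_jh_j(V)\ \ge\ \lambda L+h_n(V+W)-\phi .\tag{5}
$$

Set $G_n=\lambda L-b\,h_n$ and $\eta=b\phi$. Then (5) is exactly hypothesis 2 of Lemma 4, so
$$
N\lambda L\ge Z\Bigl(N\lambda L-b\sum_n\mathbb Eh_n(\emptyset)\Bigr)-c_0b\,\mathbb E\phi .
$$
Rearranging,
$$
\sum_n\mathbb Eh_n(\emptyset)\ \ge\ \lambda LD^*-\frac{c_0}{Z}\,\mathbb E\phi.\tag{6}
$$
Finally, $\mathbb Eh_n(\emptyset)=H(A_n\mid Q_n,Y)\le H(A_n\mid Q_n)$. This proves (a) and the converse in (c).

### 4.2 Content-dependent queries

For (b), we construct functions that satisfy (5) with $\lambda=1$ and are determined by a single server's view $(Q_n,X)$.

First, $Q_n$ is independent of $X$. Indeed, by privacy,
$$\Pr(Q_n=q\mid X=x)=\Pr(Q_n=q\mid X=x,W=w)$$
for every $w$. The right side does not depend on $x_w$, because $w\notin S$. So the left side depends on no coordinate of $x$.

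Among the databases $x'$ with $x'_V=X_V$, let $p_n(V)$ be the fraction for which $a_n(Q_n,x')=A_n$. Put
$$
i_n(V)=-\log p_n(V)\in[0,KL],\qquad h_n(V)=\max_{U\supseteq V}i_n(U).
$$
Then $\mathbb E\,i_n(\emptyset)=H(A_n\mid Q_n)$. The function $h_n$ is nonincreasing, vanishes at $[K]$, and is independent of $W$.

We use the inequality $r^+\le\beta^r$, where $r^+=\max(r,0)$. For $V\subseteq U$, conditioning on $(Q_n,X_U)$ and summing over answers gives $\mathbb E[p_n(V)/p_n(U)]\le1$. Thus $\mathbb E(i_n(U)-i_n(V))^+\le1$, and
$$
h_n(V)\ge i_n(V),\qquad \mathbb E[h_n(V)-i_n(V)]\le2^K.\tag{7}
$$

Fix $n$ and $V$. Condition on $W$, $S$, the user's coins and $X_V$, where $S\subseteq V\subseteq[K]-W$, and write $P$ for the conditional law. Under $P$ the queries are fixed, the files outside $V$ are uniform, and the user's estimate is a function $\hat x(A)$. Put
$$
R=L+i_n(V+W)-\sum_ji_j(V).
$$
Summing over answer tuples $a$ with $P(A=a,X_W=\hat x(a))>0$,
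$$
\begin{aligned}
\mathbb E_P\bigl[\beta^R\mathbf 1_{\{\hat x(A)=X_W\}}\bigr]
&=\sum_a\frac{P(A=a,X_W=\hat x(a))}{P(A_n=a_n,X_W=\hat x(a))}\prod_jP(A_j=a_j)\\
&\le1 .
\end{aligned}
$$
On the error event, $R\le(K+1)L$. Removing the conditioning gives
$$
\mathbb E\bigl[R^+\mathbf 1_{\{S\subseteq V\subseteq[K]-W\}}\bigr]\le1+(K+1)LP_e .
$$

Let $\phi$ be the least nonnegative number for which (5) holds for all $n$ and all admissible $V$. Summing the last bound and (7) over $n$ and $V$ gives $\mathbb E\phi=O_{N,K}(1+LP_e)$. Lemma 4 yields (6) as before, and (7) at $V=\emptyset$ proves (b).

### 4.3 Achievability

For completeness we describe the scheme of [7]. Take $L=b$ and identify $\mathcal X$ with $\mathbb Z_\beta$. Longer files are handled blockwise with the same queries. A query is a vector $u\in\{0,\dots,b\}^K$. Its answer is the single symbol $\sum_{i:u_i\ne0}X_i[u_i]$, or nothing if $u=0$.

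The user draws $k\in\{0,\dots,g-1\}$ with probability
$$\pi_k=\frac{Nz_k(K-t_k)}{KZ}.$$
These probabilities sum to one by (1). The user lists $[K]-W$ by writing the indices outside $S$ in random order, followed by $S$ in random order. Let $I$ be the first $t_k$ entries and $J$ the last $t_{k+1}-t_k-1$ entries. These sets are disjoint, and $J\subseteq S$.

Each index in $I\cup J$ gets an independent uniform label in $[b]$. Query $0$ carries the labels on $I$. For $j\in[b]$, query $j$ carries the labels on $I\cup J$ and label $j$ on $W$. All other entries are zero. The $N$ queries are assigned to the servers by a uniform random bijection. Subtracting answer $0$ and the known symbols on $J$ from answer $j$ gives $X_W[j]$.

Given $W=w$, the list is a uniform ordering of $[K]-w$. A given server's query has support of size $t_k$ avoiding $w$, or of size $t_k$ containing $w$, with respective probabilities
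$$
\frac{\pi_k}{N}=\frac{z_k}{Z}\cdot\frac{K-t_k}{K},
\qquad
\frac{b\,\pi_{k-1}}{N}=\frac{z_k}{Z}\cdot\frac{t_k}{K},
$$
where $\pi_{-1}=\pi_g=0$. In each case the query is uniform among such vectors. So with probability $z_k/Z$ it is uniform among all vectors with support size $t_k$, whatever $w$ is. This proves privacy.

Each answer is empty with probability $1/Z$, so the cost is $(N/b)(1-1/Z)=D^*$.

For (c), replace each file by its Slepian–Wolf bin index at rate $\lambda+\varepsilon$ [13]. The user can compute the bin indices of the files in $S$. It retrieves the bin index of $X_W$ with the scheme above and decodes using $Y_W$. Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 5. Collusion and noise

We prove Theorems 2 and 3 together. Put $m_0=M_0+1$. Let $S_0\subseteq S$ be the indices seen through $C_1,\dots,C_{M_0}$, and let $B=S\setminus S_0$. For Theorem 2, take $M_0=M$. In this section, $\nu=N/T$ and $b=\nu-1$.

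### 5.1 Achievability

We use the partition method of [4]. Suppose first that the user knows $X_{S_0}$ exactly. Divide $K$ slots into $\lceil K/m_0\rceil$ blocks of size at most $m_0$. Put $W$ in a uniform slot, fill the rest of its block at random from $S_0$, and place all remaining indices at random. Given $W$, this is a uniform permutation, so it can be sent to every server.

The user retrieves the sum of the files in the block of $W$ with the $T$-private scheme of [3], applied to the block sums. The cost is $(1-\rho^{\lceil K/m_0\rceil})/(1-\rho)$. This proves the lower bound on $\Delta$ in Theorem 2.

For Theorem 3, let $\alpha>0$ be the entropy of $f$ at a uniform input. Encode each file by two indices. The first, of rate $\alpha+\varepsilon$, is a source code for the sequence $f(X_k)$. The second, of rate $1-\alpha+\varepsilon$, is a source code for $X_k$ given $f(X_k)$.

The user knows the first index of every file in $S_0$. It retrieves the first index of $X_W$ by the partition scheme, and the second by an independent run of [3]. Letting $\varepsilon\to0$,
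$$
\Delta\ge\alpha\rho^{\lceil K/m_0\rceil}+(1-\alpha)\rho^K.\tag{8}
$$

### 5.2 A differential inequality

Fix a value of $(W,S,Q)$ and define
$$
h(V)=\frac1L\binom NT^{-1}\sum_{|\mathcal T|=T}H(A_{\mathcal T}\mid X_V),
\qquad
d(V)=\frac1LH(X_W\mid A,X_V).
$$
Put $G=1-bh$. For $W\notin V$, put $\partial G(V)=G(V+W)-G(V)$.

The function $G$ is nondecreasing with $G([K])=1$, and $d$ is nonincreasing. Since the files are independent, $\partial G(V)$ is a positive multiple of $\sum_{\mathcal T}I(A_{\mathcal T},X_V;X_W)$. So $\partial G$ is nonnegative and nondecreasing in $V$.

Han's inequality [13] says that the average entropy of a $T$-subset of $N$ variables is at least $T/N$ times their joint entropy. Thus, for $W\notin V$,
$$
\nu h(V)\ge\frac1LH(A\mid X_V)\ge1-d(V)+h(V+W).\tag{9}
$$
In terms of $G$, this gives
$$
\partial G(V)\ge b\,\bigl(G(V)-d(V)\bigr).\tag{10}
$$

Let $V_p$ contain each index with probability $p$, independently of everything else. Define the polynomial $\Gamma(p)=\mathbb EG(V_p)$, and put $\delta=\mathbb E\,d(S_0)$. By subadditivity of entropy,
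$$
\text{cost}\ \ge\ \nu\,\mathbb Eh(\emptyset)=\frac{1-\Gamma(0)}{1-\rho}.\tag{11}
$$

Each term in $h$ is determined by $T$ queries. By privacy, $\mathbb E[G(V)\mid W=w]$ therefore does not depend on $w$. Differentiating one coordinate at a time (the Margulis–Russo formula) gives
$$
\Gamma'(p)=\sum_w\mathbb E\bigl[G(V_p+w)-G(V_p-w)\bigr]=K\,\mathbb E\,\partial G(V_p-W).\tag{12}
$$
Since $W\in V_p$ with probability $p$, it follows that $\mathbb EG(V_p-W)=\Gamma(p)-p\,\Gamma'(p)/K$.

In (12), keep only the event $S_0\subseteq V_p$. Given $(W,S,Q)$, it has probability $p^{m_0-1}$. By (10) and the monotonicity of $G$ and $d$,
$$
\begin{aligned}
\Gamma'(p)&\ge Kp^{m_0-1}\,\mathbb E\,\partial G\bigl((V_p-W)\cup S_0\bigr)\\
&\ge Kb\,p^{m_0-1}\Bigl(\Gamma(p)-\frac pK\Gamma'(p)-\delta\Bigr).
\end{aligned}
$$
Equivalently, $(1+bp^{m_0})\Gamma'\ge Kb\,p^{m_0-1}(\Gamma-\delta)$. Hence $(\Gamma(p)-\delta)(1+bp^{m_0})^{-K/m_0}$ is nondecreasing on $[0,1]$. Since $\Gamma(1)=1$ and $\delta\ge0$,
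$$
\Gamma(p)-\delta\ \le\ \rho^{K/m_0}\,(1+bp^{m_0})^{K/m_0}.\tag{13}
$$

Below, $o(1)$ refers to $L\to\infty$ and $P_e\to0$ with $K$ fixed. If $M_0=M$, Fano's inequality gives $\delta=o(1)$. Then (11) and (13) at $p=0$ give $\Delta\le\rho^{K/m}$. This proves Theorem 2 and, with (8), the case $M_0=M$ of Theorem 3.

### 5.3 Connected channels

Assume $M_0<M$, and let $Y_B$ be the user's observations of $X_B$. We use the strong data processing inequality of Ahlswede and Gács [14], in the tensorized mutual-information form of [15]:

> For finitely many connected channels with independent uniform inputs, there is $\theta\in(0,1)$, independent of $L$, such that $I(U;Y_B)\le\theta\,I(U;X_B)$ whenever $U-X_B-Y_B$ is a Markov chain.

Fix $(W,S,Q)$ and take $U=(A,X_W,X_{S_0})$. Put $\phi=H(X_W\mid A,X_{S_0},Y_B)$. The remaining side information can be simulated from $X_{S_0}$, so Fano's inequality gives $\mathbb E\phi=o(L)$. Also $L\,d(S)\le\phi$. Now
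$$
\begin{aligned}
L\,d(S_0)&=I(X_W;Y_B\mid A,X_{S_0})+\phi\le I(U;Y_B)+\phi\le\theta\,I(U;X_B)+\phi,\\
I(U;X_B)&=I(A;X_B\mid X_{S_0})+I(X_W;X_B\mid A,X_{S_0})\\
&\le H(A)-H(A\mid X_S)+L\,d(S_0).
\end{aligned}
$$
Therefore
$$
(1-\theta)\,d(S_0)\le\frac{\theta}{L}\bigl(H(A)-H(A\mid X_S)\bigr)+\frac{\phi}{L}.\tag{14}
$$
Apply the left half of (9) at $V=\emptyset$ and its right half at $V=S$:
$$
\frac{H(A)-H(A\mid X_S)}L\le\frac{G(S+W)-\nu G(\emptyset)}b+d(S).
$$
By (10),
$$G(S+W)=G(S)+\partial G(S)\le\frac{\nu}{b}\,\partial G(S)+d(S).$$

We want a positive upper bound on $\Gamma(0)$, so we may assume $\Gamma(0)\ge0$. Put $\kappa=\mathbb E\,\partial G(S)$ and $C=\theta\nu/((1-\theta)b^2)$. Substituting the last two displays into (14) and taking expectations gives
$$
\delta\le C\kappa+o(1).
$$

On the other hand, keeping only the event $S\subseteq V_p$ in (12) and using the monotonicity of $\partial G$ gives $\Gamma'(p)\ge Kp^{m-1}\kappa$. Thus
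$$
\Gamma(p)\ge\Gamma(0)+\frac Km\,p^m\kappa .
$$
For $K\ge Cm$, choose $p=(Cm/K)^{1/m}$. Then $\Gamma(0)\le\Gamma(p)-C\kappa\le\Gamma(p)-\delta+o(1)$. By (11) and (13),
$$
\Delta\le\rho^{K/m_0}\exp\Bigl(\frac{b}{m_0}(Cm)^{m_0/m}K^{1-m_0/m}\Bigr).
$$
Together with (8), this proves Theorem 3. ∎

## 6. Remarks

**Private noisy side information.** We have not used the capacity formulas of [10], and one of them needs qualification. Take $N=2$, $T=1$ and $K=3$. Let the files be seen through erasure channels with probabilities $\epsilon,\epsilon,1$, and require both the demand and the assignment of channels to be private. Theorem 1 of [10] gives the cost $1+3\epsilon/4$, using content-independent queries. No such scheme can attain this value for $0<\epsilon<1$.

To see this, let $u(e_1,e_2,e_3)=\frac1{2L}\sum_nH(A_n\mid Q_n,Y)$, where $Y$ shows file $k$ through an erasure channel with probability $e_k$. Suppose some assignment has erasure probabilities at least $(e_1,e_2,e_3)$ coordinatewise. Then the derivation of (5), together with privacy, gives for each demand $w$
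$$2u(e)\ge e_w+u(e|_{e_w=0})-o(1).$$
Up to $o(1)$ terms, it follows that $u(0,0,\epsilon)\ge\epsilon/2$, that $u(0,1,\epsilon)\ge1/2+\epsilon/4$, and that the cost is at least $2u(1,\epsilon,\epsilon)\ge1+u(0,\epsilon,\epsilon)$.

The symbols are independent, so the conditional entropy of an answer is submodular in the set of erased positions. Hence $u$ is concave in $e_2$, and the limiting cost is at least
$$
1+\epsilon\Bigl(\frac12+\frac\epsilon4\Bigr)+(1-\epsilon)\frac\epsilon2
=1+\epsilon-\frac{\epsilon^2}4>1+\frac{3\epsilon}4 .
$$

**What remains open.** For $T\ge2$ and $m\nmid K$, Theorem 2 locates the effective number of files only within an interval of length less than one. Theorem 3 gives the leading term of that number, not the exact capacity. It also assumes that the demand lies outside $S$, as in [4], and that queries are content-independent.
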